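\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\bl}{\mathsf{b}}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\tight}{tight}
\DeclareMathOperator{\pinch}{pinch}
\DeclareMathOperator{\pgap}{pgap}
\DeclareMathOperator{\prow}{prow}
\DeclareMathOperator{\low}{low}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A fixed number of copies of a pattern]
{Permutations with a fixed number of copies\\ of a pattern with an inner singleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $q=\sigma\oplus1\oplus\tau$, where $\sigma$ and $\tau$ are
  arbitrary nonempty permutations. We prove that, for fixed $r$, the
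  number of permutations with exactly $r$ copies of $q$ is within a
  constant factor of the number of permutations avoiding $q$. This was
  known, up to symmetry, for patterns beginning with the letters $123$,
  and it was open already for $1243$. Together with a lower bound of
  Waite, it determines which decomposable patterns have this property.

  The pattern $1243$ was the case left open by Waite among the orders
  of magnitude that Conway and Guttmann conjectured for patterns of
  length four, and we obtain all of these orders. The main tool is a
  many-step version of the shift by which Claesson and Kitaev build
  indecomposable $321$-avoiding permutations.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:in}

Suppose that a permutation is allowed $r$ copies of a pattern instead
of none. How much larger does the count become? Let $s_n(q,r)$ be the
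number of permutations of length $n$ with exactly $r$ copies of $q$.
The exponential growth rate of $s_n(q,r)$ does not depend on
$r$~\cite{MRR}, so the question concerns the ratio
$s_n(q,r)/s_n(q,0)$. We write $f_n\asymp g_n$ if $f_n/g_n$ lies
between two positive constants for all large $n$. The constants may
depend on $q$ and $r$.

The patterns $123$ and $132$ are avoided by equally many permutations,
but they answer our question differently. For $132$ the ratio has order
$n^r$~\cite{B132,MV}. For $123$ it is bounded; this is due to
Noonan~\cite{N} for $r=1$, to Fulmek~\cite{F} for $r=2$, and to
Waite~\cite{W25} in general. Conway and Guttmann~\cite{CG} studied the
seven symmetry classes of patterns of length four numerically. They
conjectured that the ratio tends to a positive constant for $1234$ and
$1243$, and is asymptotic to a constant times $n^r$ for the other five
classes.

Let us say that $q$ has an \emph{inner singleton} if
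$q=\sigma\oplus1\oplus\tau$ with $\sigma$ and $\tau$ nonempty. For
instance, $123$, $1243$ and $21354$ have inner singletons, while $132$,
$1324$ and $2143$ do not. Building on work of B\'ona and
Burstein~\cite{BB} for $r=1$, Waite~\cite{W25} proved that the ratio is
bounded for the patterns $123\oplus\rho$ and their symmetries.
In~\cite{W26} he proved that it is at least of order $n^r$ for
decomposable patterns without an inner singleton, and he gave a
matching upper bound for separable patterns. That paper ends with the
problem of finding the order for $4312$, a symmetry of $1243$, and of
extending the answer to a large family of patterns. Our first theorem
solves this problem for every pattern with an inner singleton.

\begin{theorem}\label{main}
  If $q$ has an inner singleton, then $s_n(q,r)\asymp s_n(q,0)$ for
  every $r\geq1$.
\end{theorem}

Nothing is assumed about $\sigma$ and $\tau$, and the proof does not
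require the asymptotics of $s_n(q,0)$, which are unknown for most of
these patterns. The next theorem shows that, among decomposable
patterns, the hypothesis cannot be weakened.

\begin{theorem}\label{dichotomy}
  Let $r\geq1$.
  \begin{enumerate}
  \item For a decomposable pattern $q$, the ratio $s_n(q,r)/s_n(q,0)$
    is bounded if and only if $q$ has an inner singleton.
  \item Let $q$ be decomposable with no inner singleton, and suppose
    that its first or last component has length at most two. Then
    $s_n(q,r)\asymp n^r s_n(q,0)$. The same holds for $q=2413$.
  \end{enumerate}
\end{theorem}

The lower bounds for decomposable patterns in Theorem~\ref{dichotomy}
are Waite's. We prove the upper bounds directly, without using his
upper bound, and they include patterns that are not separable. Write
$\iota_k=12\dots k$ and $\delta_k=k\dots21$.

\begin{theorem}\label{orders}
  Let $r\geq0$.
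  \begin{enumerate}
  \item For the seven symmetry classes of patterns of length four,
    $s_n(q,r)$ has the order of magnitude conjectured by Conway and
    Guttmann:
    $$\begin{array}{c|c|c|c}
      1234,\ \mathbf{1243} & 1432,\ 2143 & 1342,\ 2413 & 1324\\ \hline
      \rule{0pt}{2.6ex}9^nn^{-4} & 9^nn^{r-4} & 8^nn^{r-5/2} & n^rs_n(1324,0)
    \end{array}$$
  \item If $q=\delta_a\oplus\iota_b\oplus\delta_c$ with $a,b,c\geq1$
    and $k=a+b+c$, then
    $$s_n(q,r)\asymp(k-1)^{2n}n^{-(k^2-2k)/2}.$$
  \item If $q$ has an inner singleton, then $\sum_ns_n(q,r)x^n$
    converges at its radius of convergence. In particular, it is not
    rational.
  \end{enumerate}
\end{theorem}

The entry in bold is new. The entry for $2413$ is announced without
proof in~\cite{W26}, and the other five appear in~\cite{W25,W26}.
Nonrationality for $r=0$ is the subject of~\cite{B20,B22}. We stress
that our results are about orders of magnitude. We do not prove that
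the limits in the conjecture of Conway and Guttmann exist.

Section~\ref{sec:stat} introduces the statistics we need, and
Section~\ref{sec:lit} collects the results we borrow.
Section~\ref{sec:shift} describes our operations on $q$-avoiding
permutations. Theorems~\ref{main}, \ref{dichotomy} and~\ref{orders} are
proved in Sections~\ref{sec:main}, \ref{sec:dich} and~\ref{sec:orders}.

\section{Colourings and statistics}\label{sec:stat}

We identify a permutation $\pi$ with its diagram, the set of points
$(i,\pi(i))$, which we call \emph{entries}. A set of entries is
\emph{southwest} (SW) of a point if all its members are to the left of
and below that point; \emph{northeast} (NE) is defined similarly. In
the sum $\pi\oplus\rho$ a copy of $\rho$ is placed NE of a copy of
$\pi$, and in the skew sum $\pi\ominus\rho$ it is placed to the
southeast. A nonempty permutation is \emph{decomposable} if it is the
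sum of two nonempty permutations. It is, in a unique way, a sum of
indecomposable ones, its \emph{components}.

The diagram of a permutation of length $n$ has $n+1$ \emph{gaps}, the
vertical strips before, between and after its entries. It also has
$n+1$ horizontal strips, which we call \emph{rows}. A gap meets a row
in a \emph{cell}, and we treat a cell as a point inside it. A
\emph{block} is a set of entries with consecutive positions and
consecutive values.

Let $\sym_n(q)$ be the set of $q$-avoiding permutations of length $n$,
let $a_n=s_n(q,0)$ be its size, and let $\E_n$ denote the average over
it. In this section and in Sections~\ref{sec:shift}
and~\ref{sec:main} we fix $r\geq1$ and $q=\sigma\oplus1\oplus\tau$,
with $\sigma$ and $\tau$ nonempty.

\begin{definition}
  A colouring of the entries of a permutation by red and blue is
  \emph{proper} if
  \begin{enumerate}
  \item[(C1)] no blue entry is SW of a red entry;
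  \item[(C2)] the red entries avoid $\sigma\oplus1$;
  \item[(C3)] the blue entries avoid $1\oplus\tau$.
  \end{enumerate}
  In the \emph{standard} colouring, an entry is blue precisely when it
  has a copy of $\sigma$ to its SW.
\end{definition}

When $\sigma=1$, the red entries of the standard colouring are the
left-to-right minima. Colourings of this kind have been used to bound
growth rates~\cite{B07,CJS}.

\begin{lemma}\label{lem:colour}
  A permutation with a proper colouring avoids $q$, and none of its red
  entries has a copy of $\sigma$ to its SW. The standard colouring of a
  $q$-avoiding permutation is proper, and in it each blue entry has a
  red copy of $\sigma$ to its SW.
\end{lemma}

\begin{proof}
  In a proper colouring, everything SW of a red entry is red and
  everything NE of a blue entry is blue. So no red entry has a copy of
  $\sigma$ to its SW, and no blue entry has a copy of $\tau$ to its NE.
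  Hence there is no copy of $q$.

  The standard colouring always satisfies (C1) and (C2), and a blue
  copy of $1\oplus\tau$ would extend to a copy of $q$. Finally, weakly
  SW of any blue entry there is a blue entry with no blue entry to its
  SW. A copy of $\sigma$ SW of the latter is red.
\end{proof}

Thus a proper colouring is the standard one as soon as every blue entry
has a copy of $\sigma$ to its SW. Unless we say otherwise, $q$-avoiding
permutations carry the standard colouring.

Let $p$ be a blue entry. By (C1), all red entries higher than $p$ are
to its left. We let $\slack(p)$ be the number of red entries that are
to the left of $p$ and to the right of every red entry higher than $p$.
Adding one red entry increases a slack by at most one.

A cell $z$ is a \emph{pinch} if the number of copies of $\sigma$ SW of
$z$ and the number of copies of $\tau$ NE of $z$ both lie between $1$
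and $r$. We shall use the following statistics on $\sym_n(q)$.

\begin{list}{}{\setlength{\leftmargin}{6em}\setlength{\labelwidth}{6em}
    \setlength{\itemsep}{0.5ex}}
\item[$\tight_d\,=$] number of blue entries of slack less than $d$;
\item[$\pinch\,=$] number of pinches;
\item[$\pgap\,=$] number of gaps that contain a pinch;
\item[$\prow\,=$] number of rows that contain a pinch.
\end{list}

Let $z$ be a pinch. Every entry NE of $z$ is blue. Every entry SW of
$z$ is red, since it has a copy of $\tau$ to its NE. Let $u$ be the
position of the last red entry higher than $z$, or $0$ if there is
none. Let $v$ be the position of the first blue entry lower than $z$,
or $n+1$ if there is none. Then $z$ lies between $u$ and $v$, and we
call $v-u$ the \emph{width} of $z$. There are $v-u$ gaps between $u$
and $v$. Those to the left of the gap of $z$ form the \emph{left arm}
of $z$, and those to the right of it form the \emph{right arm}.

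For instance, let $q=1243$, $r=1$ and $\pi=5637124$. The red entries
are $5$, $3$ and $1$. The blue entries $6$, $7$, $2$ and $4$ have
slacks $1$, $2$, $1$ and $2$. The cell just NE of the entry $3$ is a
pinch with $u=1$ and $v=6$, and each of its arms has two gaps. Filling
this cell gives $67348125$, which has exactly one copy of $q$.

\section{Results in the literature}\label{sec:lit}

\subsection{Claesson and Kitaev's shift, 2008}

Claesson and Kitaev~\cite[Section 4]{CK} describe the Knuth--Richards
bijection recursively by means of a map $\beta$, which turns any
$321$-avoiding permutation into an indecomposable one. A new largest
letter is inserted in front of the letter $1$. This letter, and the
later left-to-right maxima that are not right-to-left minima, are then
shifted cyclically one step to the left. For instance,
$\beta(2143)=24153$.

The idea we take from $\beta$ is that one strand of a permutation can
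be slid along the other. The pattern stays avoided, and the places
where the two strands touch disappear. We shall slide the red entries
along the blue ones, by many steps at a time and over a chosen stretch.

\subsection{Marcus and Tardos' theorem, 2004}

For each pattern $q$ there is a positive integer $c$ such that every
$N\times N$ zero-one matrix avoiding the permutation matrix of $q$ has
at most $cN$ ones~\cite{MT}. We need the following consequence, which
is presumably folklore.

\begin{lemma}\label{lem:ratio}
  For each pattern $q$ of length at least two there is a constant $K$
  such that $a_n\leq a_{n+1}\leq Ka_n$ for all $n\geq0$.
\end{lemma}

\begin{proof}
  One of the maps $\pi\mapsto\pi\oplus1$ and $\pi\mapsto\pi\ominus1$
  preserves avoidance of $q$, which gives the first inequality. Put
  $D=4c$. For $n<D$ we have $a_n\leq na_{n-1}\leq Da_{n-1}$.

  For $n\geq D$, cover the diagram of $\pi\in\sym_n(q)$ by a grid of
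  $D\times D$ squares. The nonempty squares form a matrix avoiding $q$,
  so there are at most $c\lceil n/D\rceil\leq n/2$ of them. Hence at
  least $n/2$ entries share a square with another entry. If we delete
  such an entry, we can restore it from that other entry and two
  offsets smaller than $D$ in absolute value. Thus
  $(n/2)a_n\leq4D^2na_{n-1}$.
\end{proof}

\subsection{Waite's lower bound, 2026}\label{sub:waite}

If $q$ is decomposable and has no inner singleton, then for each
$r\geq1$ there is a constant $c>0$ such that $s_n(q,r)\geq cn^ra_n$ for
all large $n$. This is \cite[Theorem 2.1 and Corollary 2.2]{W26}, where
it is stated for the reverse of $q$. It is not used in the proof of
Theorem~\ref{main}.

\subsection{Known asymptotics}\label{sub:asy}

Regev~\cite{R} proved that
$s_n(\iota_k,0)\asymp(k-1)^{2n}n^{-(k^2-2k)/2}$. Backelin, West and
Xin~\cite{BWX} proved that
$s_n(\delta_a\oplus\rho,0)=s_n(\iota_a\oplus\rho,0)$ for all $a$ and
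$\rho$; by symmetry the same holds with $\rho$ on the left. By
Stankova~\cite{S} and B\'ona~\cite{B1342},
$s_n(2413,0)=s_n(1342,0)\asymp8^nn^{-5/2}$.

\section{Shifting and inserting entries}\label{sec:shift}

The \emph{colour word} of $\pi$ is the word in $\rd$ and $\bl$ that
lists the colours from left to right. If $h$ is a rearrangement of it,
let $\pi[h]$ be obtained by shuffling the red and the blue subwords of
$\pi$ according to $h$. For instance, with $q=1243$ the permutation
$\pi=5637124$ has colour word $\rd\bl\rd\bl\rd\bl\bl$, and
$$\pi[\rd\rd\bl\rd\bl\bl\bl]=5361724.$$

\begin{lemma}\label{lem:shift}
  Let $\pi\in\sym_n(q)$. Suppose that, for each $j$, the $j$-th $\bl$
  is preceded by $e_j\geq0$ more letters $\rd$ in $h$ than in the  colour word of $\pi$. Then $\pi[h]$ avoids $q$, each letter keeps its
  colour, and the slack of the $j$-th blue entry increases by exactly
  $e_j$.
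\end{lemma}

\begin{proof}
  Let the letters keep their colours. The two subwords are unchanged,
  so (C2) and (C3) hold. A red letter to the left of a blue letter
  stays to its left. So (C1) holds, and each blue entry keeps its red
  copy of $\sigma$. By Lemma~\ref{lem:colour}, $\pi[h]$ avoids $q$ and
  the colouring is standard.

  The slack of a blue letter is the number of red letters before it,
  minus the index in the red subword of the last red letter larger than
  it (or $0$ if there is none). That index does not depend on $h$.
\end{proof}

We also need to insert red entries into a prescribed gap; a related
insertion is used in~\cite{W26}. In a properly coloured permutation,
define the \emph{spot} of a gap to be its cell immediately above the
highest red entry to the right of the gap. If there is no such entry,
the spot is the bottom cell of the gap. Let $\sigma_1,\dots,\sigma_t$
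be the components of $\sigma$, and let $i\geq0$ be largest such that
the entries SW of the spot contain
$\sigma_1\oplus\dots\oplus\sigma_i$. These entries, if there are any,
are SW of a red entry, so $i<t$. We call
$\sigma_{i+1}\oplus\dots\oplus\sigma_t$ the \emph{completion} at the
gap.

For a position $j$, let $\low(j)$ be the least height of the top entry
of a copy of $\sigma$ among the first $j$ entries, or $\infty$ if there
is no such copy. Call $j$ a \emph{drop} if $\low(j)<\low(j-1)$.

\begin{lemma}\label{lem:insert}
  Insert at the spot of a gap either a single red entry or the
  completion, as a red block. The colouring stays proper, and if it was
  standard it stays standard. If the completion is inserted and ends in
  position $j$, then $j$ is a drop and $\low(j)$ is the height of the
  top entry of the block.
\end{lemma}

\begin{proof}
  Let $\ell\geq1$ be the length of the completion. An old entry SW of
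  the block is SW of an old red entry, so (C1) holds. The blue entries
  are unchanged, and they keep any copies of $\sigma$ to their SW.

  Suppose that a red copy of $\sigma\oplus1$ meets the block. No old
  red entry is NE of the block, so the copy ends in the block, and its
  old entries are SW of the block. These old entries therefore form
  $\sigma_1\oplus\dots\oplus\sigma_{i'}$ for some $i'\leq i$. This
  leaves at least $\ell+1$ entries in the block, which is impossible.
  So (C2) holds.

  Now let the block be the completion. It forms a copy of $\sigma$
  together with entries SW of it. Conversely, consider a copy of
  $\sigma$ among the first $j$ entries that reaches no higher than the
  block. Its old entries are SW of the block, so as before it needs at
  least $\ell$ entries of the block. It therefore uses the whole block,
  and the last claim follows.
\end{proof}

Rotating the diagram by a half turn, and exchanging the colours, takes
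proper colourings for $q$ to proper colourings for the rotated pattern.
So blue blocks can be inserted in the same way.

A long arm offers many gaps for such insertions. The next lemma says
that they can be undone with little information. This way of showing
that a configuration is rare goes back to Kesten~\cite{K}; Atapour and
Madras~\cite{AM} adapted his methods to permutations.

\begin{lemma}\label{lem:arm}
  Let $z$ be a pinch of $\pi\in\sym_n(q)$, and choose $s\geq1$ gaps in
  one of its arms. We can insert a nonempty block of at most $|q|$
  entries in each chosen gap, obtaining a permutation $\pi'$, so that
  \begin{enumerate}
  \item $\pi'$ avoids $q$, and the old entries keep their colours;
  \item the new entries are SW of $z$ for the left arm, and NE of $z$
    for the right arm.
  \end{enumerate}
  Call the entry nearest to $z$ in position, within the block farthest
  from $z$, the \emph{marker}. Given $\pi'$, the marker, and the gap of
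  $\pi'$ that contains $z$, the number of possibilities for $\pi$ and
  the chosen gaps is bounded in terms of $q$, $r$ and $s$.
\end{lemma}

\begin{proof}
  The position of the marker tells us which arm was used. Consider the
  left arm first. Insert the completions at the chosen gaps one at a
  time, from left to right. Each time, all red entries to the right of
  the gap are lower than $z$, so the block can be placed lower than
  $z$. It is also lower than the earlier blocks. Lemma~\ref{lem:insert}
  gives (1) and (2), and shows that the last position of each block is
  a drop of $\pi'$.

  We claim that at most $r+2s|\sigma|$ drops lie between the marker and
  $z$. For each such drop $j$, choose a copy of $\sigma$ that ends in
  position $j$ and has its top entry at height $\low(j)$. This height
  is below the top of the first block, so the copy is SW of $z$.
  Different drops give different last entries and different top
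  entries. Hence, for all but $2s|\sigma|$ of the drops, both of these
  entries are old.

  If such a copy met a block, then that block would end before
  position $j$ and would lie below the top entry of the copy. By
  Lemma~\ref{lem:insert}, $\low(j)$ would then be smaller than the
  height of that entry, a contradiction. So the copy consists of old
  entries. Since $z$ is a pinch of $\pi$, there are at most $r$ such
  copies, and the claim follows.

  The blocks are determined by their lengths and their last positions.
  These positions are the marker and $s-1$ of the drops just counted.
  Thus there are at most $2^{r+2s|\sigma|}|\sigma|^s$ possibilities.

  For the right arm, apply the same argument after a half turn. It
  produces a proper colouring whose new entries are blue and NE of $z$.
  They have a copy of $\sigma$ to their SW, so this colouring is
  standard.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

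The proof has three steps, one in each subsection. We bound the moments
of $\tight_d$, deduce that the moments of $\pinch$ are bounded, and
then build the permutations with $r$ copies of $q$ by filling pinches.
Throughout, $C$ denotes a constant that depends only on $q$, $r$ and
the order $m$ of the moment. Its value may change from line to line.

\subsection{Few blue entries have small slack}

\begin{proposition}\label{prop:tight}
  For each $m\geq2$ we have $\E_n(\tight_d^m)\leq Cd^{6m}$ for all
  $n\geq0$ and $d\geq1$.
\end{proposition}

It is essential that this bound is polynomial in $d$. To achieve that,
we shift between two places where the density of red entries is the
same. The shift then loses only a constant factor in the count, however
many steps it takes.

\begin{proof}
  Write $T_d=\tight_d$. With $K$ as in Lemma~\ref{lem:ratio}, put
  $$\varepsilon=2^{-6m-2},\qquad \Lambda=\lceil6K/\varepsilon\rceil,
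  \qquad L=\Lambda d^2.$$
  Let $p$ be a blue entry of slack less than $d$, in a position greater
  than $L$. Its \emph{window} consists of the $L$ entries immediately
  to its left. Call $p$ \emph{rich} if its window has at least $2d^2$
  red entries, and \emph{poor} otherwise. Let $R$ and $P$ be the
  numbers of rich and poor entries, so that $T_d\leq L+R+P$.

  \medskip\noindent\emph{Poor entries.}
  Given $\pi\in\sym_n(q)$ and a poor entry $p$, choose one of the $L$
  entries of its window. Insert a single red entry at the spot of the
  gap following the chosen entry. By Lemma~\ref{lem:insert} we get
  $\pi'\in\sym_{n+1}(q)$, and no slack grows by more than one. So
  $T_d(\pi)\leq T_{2d}(\pi')$, and $p$ is counted by $T_{2d}(\pi')$.

  Given $\pi'$ and $p$, the new entry is one of at most $2d^2$ red
  entries in the $L+1$ positions before $p$. Therefore
  $$L\sum_{\pi\in\sym_n(q)}P\,T_d^{m-1}
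  \leq2d^2\sum_{\pi'\in\sym_{n+1}(q)}T_{2d}^m,$$
  and Lemma~\ref{lem:ratio} gives
  \begin{equation}\label{eq:poor}
    \E_n(P\,T_d^{m-1})\leq\frac{\varepsilon}{3}\,\E_{n+1}(T_{2d}^m).
  \end{equation}

  \medskip\noindent\emph{Rich entries.}
  Call $(p,p')$ a \emph{matched pair} if $p$ and $p'$ are rich, $p$ is
  to the left of $p'$, their positions are congruent modulo $L+1$, and
  their windows have the same number $k$ of red entries. Then $p$ lies
  to the left of the window of $p'$. Let $Q$ be the number of matched
  pairs. The residue and the number $k$ split the rich entries into at
  most $(L+1)^2$ classes, so the Cauchy--Schwarz inequality gives
  \begin{equation}\label{eq:cs}
    R^2\leq(L+1)^2(2Q+R).
  \end{equation}

  A \emph{move} at a matched pair changes the colour word as follows.
  We insert $d$ letters $\rd$ into the window of $p$, choosing their
  places in the resulting factor of length $L+d$. We also delete $d$ of
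  the $k$ letters $\rd$ in the window of $p'$. There are
  $$\mu_k=\binom{L+d}{d}\binom{k}{d}$$
  moves, not necessarily with distinct results. Let $h$ be the new word
  and let $\pi'=\pi[h]$. By Lemma~\ref{lem:shift}, $\pi'$ avoids $q$
  and each slack increases by an amount between $0$ and $d$. In
  particular, $T_d(\pi)\leq T_{2d}(\pi')$ and $p$ is counted by
  $T_{2d}(\pi')$.

  The increase is exactly $d$ for the blue entries between $p$ and the
  window of $p'$, and it is $0$ for $p'$. So in $\pi'$ the first blue
  entry after $p$ with slack less than $d$ is $p'$ itself, or is one of
  the $L-d$ entries before $p'$. Thus $\pi'$ and $p$ leave at most
  $L+1$ possibilities for $p'$.

  The triple $(\pi',p,p')$ determines $k$, since there are $k+d$ red
  entries among the $L+d$ entries before $p$. To recover $\pi$ and the
  move, it suffices to say which $d$ of these letters $\rd$ were
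  inserted, and which $d$ places of the second window held the deleted
  letters. So at most $\binom{k+d}{d}\binom{L}{d}$ moves lead to a
  given triple. Since $k\geq2d^2$,
  $$\frac1{\mu_k}\binom{k+d}{d}\binom{L}{d}
  \leq\prod_{i=0}^{d-1}\frac{k+d-i}{k-i}
  \leq\Bigl(1+\frac1d\Bigr)^d<3.$$

  Give each move the weight $T_d(\pi)^{m-2}/\mu_k$. Summing the
  weights, first by $(\pi,p,p')$ and then by $(\pi',p,p')$, we find
  $$\E_n(Q\,T_d^{m-2})\leq3(L+1)\,\E_n(T_{2d}^{m-1}).$$
  Together with \eqref{eq:cs} and $R\leq T_d\leq T_{2d}$, this yields
  \begin{equation}\label{eq:rich}
    \E_n(R^2T_d^{m-2})\leq7(L+1)^3\,\E_n(T_{2d}^{m-1})
    \leq56L^3\,\E_n(T_{2d}^{m-1}).
  \end{equation}

  \medskip\noindent\emph{A recursion.}
  One of $L$, $R$ and $P$ is at least $T_d/3$, so
  $$T_d^m\leq(3L)^m+9R^2T_d^{m-2}+3P\,T_d^{m-1}.$$
  For $b>0$ and $t\geq0$ we have
  $bt^{m-1}\leq\varepsilon t^m+b^m\varepsilon^{1-m}$. We use this with
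  $b=504L^3$ and $t=T_{2d}$. Writing $M(n,d)=\E_n(T_d^m)$, we get from
  \eqref{eq:poor} and \eqref{eq:rich} that
  $$M(n,d)\leq C_0d^{6m}+\varepsilon M(n,2d)+\varepsilon M(n+1,2d),$$
  where $C_0$ does not depend on $n$ or $d$. Apply this inequality $j$
  times, and then use the trivial bound $M(n',d')\leq(n')^m$. The
  result is
  $$M(n,d)\leq C_0d^{6m}\sum_{i=0}^{j-1}(2^{6m+1}\varepsilon)^i
  +(2\varepsilon)^j(n+j)^m.$$
  Since $2^{6m+1}\varepsilon=1/2$, letting $j\to\infty$ gives
  $M(n,d)\leq2C_0d^{6m}$.
\end{proof}

\subsection{There are few pinches}

\begin{proposition}\label{prop:pinch}
  For each $m\geq2$ we have $\E_n(\pgap^m)\leq C$ and
  $\E_n(\pinch^m)\leq C$ for all $n$.
\end{proposition}

\begin{proof}
  By a \emph{$w$-anchor} we mean either the position of a blue entry of
  slack less than $w$, or the position just after the last entry. A
  permutation has $\tight_w+1$ of them.

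  Let $z$ be a pinch of width at most $w$, with $u$ and $v$ as in
  Section~\ref{sec:stat}. If $v\leq n$, then the entry in position $v$
  is lower than $z$. The red entries counted by its slack therefore lie
  strictly between $u$ and $v$, so there are fewer than $w$ of them. In
  all cases, $v$ is a $w$-anchor, and $z$ lies in one of the $w$ gaps
  immediately to its left.

  Represent each gap that contains a pinch by its lowest pinch, and
  give the gap the width of that pinch. Let $Z_w$ be the number of
  pairs consisting of a permutation $\pi\in\sym_n(q)$ and an $m$-tuple
  of such gaps whose largest width is $w$. Then
  $$a_n\E_n(\pgap^m)=\sum_{w\geq1}Z_w.$$
  Put $s=7m+3$. For $w<2s$, Proposition~\ref{prop:tight} gives
  $$Z_w\leq a_n\E_n\bigl(w^m(\tight_w+1)^m\bigr)\leq Ca_n.$$

  Now let $w\geq2s$. Given a pair counted by $Z_w$, take the first gap
  of width $w$ in the tuple, and let $z$ represent it. The longer arm
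  of $z$ has at least $\lfloor w/2\rfloor$ gaps. Choose $s$ of them and
  apply Lemma~\ref{lem:arm}. This gives a $q$-avoiding permutation
  $\pi'$ of length $n+j$, where $1\leq j\leq s|q|$. Carry the $m$ gaps
  over to $\pi'$; if one of them received a block, use the gap just
  after that block.

  Put $w'=w+s|q|$. The old entries keep their colours, so no slack
  grows by more than $s|q|$. Each of the $m$ gaps is therefore among
  the $w'$ gaps immediately to the left of a $w'$-anchor of $\pi'$. So
  $\pi'$ leaves at most $(w')^m(\tight_{w'}(\pi')+1)^m$ possibilities
  for the tuple. There are $m$ possibilities for the index of the gap
  of $z$ in the tuple, and at most $2w'$ for the marker. By
  Lemma~\ref{lem:arm}, these data leave boundedly many possibilities
  for $\pi$, the original tuple and the chosen gaps. Hence
  $$\binom{\lfloor w/2\rfloor}{s}Z_w
  \leq C(w')^{m+1}\sum_{j=1}^{s|q|}a_{n+j}\,
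  \E_{n+j}\bigl((\tight_{w'}+1)^m\bigr)
  \leq Cw^{7m+1}a_n,$$
  by Proposition~\ref{prop:tight} and Lemma~\ref{lem:ratio}. Thus
  $Z_w\leq Cw^{-2}a_n$, and summing over $w$ proves the first bound.

  Taking inverses exchanges gaps with rows and preserves the relations
  SW and NE. It replaces $q$ by $\sigma^{-1}\oplus1\oplus\tau^{-1}$.
  The first bound, applied to that pattern, shows that the moments of
  $\prow$ are bounded too. Finally, $\pinch\leq\pgap\cdot\prow$, so
  $\pinch^m\leq\pgap^{2m}+\prow^{2m}$.
\end{proof}

\subsection{Filling the pinches}

As in~\cite{BB,W25}, we look at the entries that play the middle role
in a copy of the pattern.

\begin{lemma}\label{lem:fill}
  For $n\geq r$ we have
  $$s_n(q,r)\leq\sum_{m=1}^r m!\;a_{n-m}\,\E_{n-m}(\pinch^m).$$
\end{lemma}

\begin{proof}
  Let $\pi$ have exactly $r$ copies of $q$. For an entry $p$, let
  $A(p)$ count the copies of $\sigma$ SW of $p$, and let $B(p)$ count
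  the copies of $\tau$ NE of $p$. Then $\sum_pA(p)B(p)=r$. Call $p$ a
  \emph{pivot} if $A(p)B(p)>0$. The number $m$ of pivots is between $1$
  and $r$, and deleting them all leaves a permutation
  $\pi^\circ\in\sym_{n-m}(q)$.

  We claim that each pivot $p$ lies in a pinch of $\pi^\circ$. Both
  $A(p)$ and $B(p)$ are at most $r$, and the deletion cannot increase
  them. Weakly SW of $p$ there is a pivot with no pivot to its SW. A
  copy of $\sigma$ SW of that pivot survives in $\pi^\circ$, and it is
  SW of $p$. In the same way a copy of $\tau$ NE of $p$ survives. This
  proves the claim.

  We recover $\pi$ from $\pi^\circ$, the pinches of the pivots listed
  from left to right, and the pattern that the pivots form.
\end{proof}

Lemma~\ref{lem:fill} and Proposition~\ref{prop:pinch} give
$s_n(q,r)\leq Ca_n$, since $\pinch\leq\pinch^2$ and $a_{n-m}\leq a_n$.

For the lower bound, note that $q$ is not a skew sum of two nonempty
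permutations. So if $\pi$ avoids $q$, then
$q\ominus\dots\ominus q\ominus\pi$, with $r$ summands $q$, has exactly
$r$ copies of $q$. Hence
$s_n(q,r)\geq a_{n-r|q|}\geq K^{-r|q|}a_n$ for $n\geq r|q|$. This
completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{dichotomy}}\label{sec:dich}

Part (1) follows from Theorem~\ref{main} and Waite's bound in
Section~\ref{sub:waite}. That bound also gives the lower bound in part
(2) for decomposable patterns. By symmetry, it remains to prove the
upper bound for $\sigma\oplus1$ and $21\oplus\tau$, and both bounds for
$2413$.

\subsection{Patterns ending with their largest letter}

Let $q=\sigma\oplus1$. The definitions of Section~\ref{sec:stat} apply
with $\tau$ empty. Every entry of a $q$-avoiding permutation is then
red, and a pinch is a cell with between $1$ and $r$ copies of $\sigma$
to its SW. Lemmas~\ref{lem:insert} and~\ref{lem:fill}, and the
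left-arm case of Lemma~\ref{lem:arm}, hold with the same proofs. By
Lemma~\ref{lem:fill} it suffices to show that
$\E_n(\pinch^m)\leq C(n+1)^m$ for each $m\geq1$.

A pinch is determined by its row and the number of gaps in its left
arm. Let $Z_w$ count the pairs consisting of a permutation in
$\sym_n(q)$ and an $m$-tuple of pinches whose longest left arm has $w$
gaps. Put $s=m+3$. For $w<s$ we have $Z_w\leq C(n+1)^ma_n$.

For $w\geq s$, let $z$ be the first pinch in the tuple whose left arm
has $w$ gaps. Choose $s$ of those gaps and apply Lemma~\ref{lem:arm}.
The new entries are lower than $z$. So $z$ is located in $\pi'$ by its
row and by its distance, at most $w+s|q|+1$, from the last entry higher
than it (or from the left end). There are at most $Cw$ possibilities
for the marker. Once $\pi$ and $z$ are recovered, each of the other
pinches has at most $(n+1)(w+1)$ possibilities. Using
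Lemma~\ref{lem:ratio}, we get
$$\binom ws Z_w\leq C(n+1)^mw^{m+1}a_n.$$
So $Z_w\leq Cw^{-2}(n+1)^ma_n$, and we sum over $w$.

\subsection{Patterns beginning with the component $21$}

In this subsection and the next we follow a plan from~\cite{W26}. Call
a copy of $q$ \emph{isolated} if it shares no entry with another copy.
A permutation with $r\geq1$ copies, none of them isolated, has an entry
that lies in at least two copies. Deleting that entry shows that there
are at most
\begin{equation}\label{eq:overlap}
  n^2\sum_{j\leq r-2}s_{n-1}(q,j)
\end{equation}
such permutations. We remove an isolated copy by exchanging two values.

Let $q=21\oplus\tau$, and let $\pi$ have an isolated copy of $q$ that
begins with the entries $t$ and $e$. Let $z$ be the cell just above $t$
and just to the right of $e$. Any inversion SW of $z$ extends to a copy
of $q$ by the same copy of $\tau$. Hence $(t,e)$ is the only inversion
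SW of $z$. Exchange the values of $t$ and $e$, and call the resulting
entries $p$ and $p'$, from left to right. The entries SW of $z$ now
increase, and they end with $p$ and $p'$.

Suppose that a copy of $q$ contains $p$ or $p'$. Its initial inversion
is not SW of $z$. So neither $p$ nor $p'$ belongs to its copy of
$\tau$, and the inversion consists of one of them, say $p^*$, and an
entry $y$ that is not SW of $z$. If $y$ is higher than $z$, replace
$p^*$ by the entry of $\pi$ in the same position. If $y$ is to the
right of $z$, replace $p^*$ by the entry of $\pi$ with the same value.
In either case the inversion keeps its last position and its largest
value. We obtain a second copy of $q$ in $\pi$ through $t$ or $e$,
which is a contradiction.

So the exchange leaves exactly $r-1$ copies. It can be undone once $p'$
is known, because $p$ is the last entry SW of $p'$. Thus $s_n(q,r)$ is
at most $ns_n(q,r-1)$ plus the quantity \eqref{eq:overlap}. Induction
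on $r$ gives $s_n(q,r)\leq C(n+1)^ra_n$.

\subsection{The pattern $2413$}

In a permutation from $\sym_{n-3r}(2413)$, replace $r$ entries by
blocks with pattern $2413$. The only blocks of $2413$ itself are the
trivial ones, so the result has exactly $r$ copies. These copies are
the inserted blocks, so the construction is injective. Hence
$$s_n(2413,r)\geq\binom{n-3r}{r}a_{n-3r},$$
and Lemma~\ref{lem:ratio} gives the lower bound.

For the upper bound, let $bdac$ be an isolated copy in $\pi$, with
$a<b<c<d$. No other entry can replace a letter of this copy. It follows
that an entry has its value between $b$ and $c$ if and only if it
stands between $d$ and $a$. Remove the possibly empty block $Z$ formed
by these entries. Then exchange $b$ and $c$, whose values are now
consecutive.

A copy of $2413$ that uses one of the two exchanged entries must use
both, since the original copy was isolated. They act either as $4$ and
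$3$ or as $2$ and $1$. A half turn preserves $2413$ and exchanges these
two cases, so we may assume the first. Let $x$ and $y$ act as $2$ and
$1$. Before the exchange, $x$ is SW of $b$, so $x<a$, or else $x$ could
replace $b$. Thus $y<x<a$. The entry $y$ stands between $b$ and $c$,
and it is to the left of $d$, or else it could replace $a$. Now $xbya$
is a second copy through $b$ in $\pi$, a contradiction.

The new permutation and $Z$ thus have at most $r-1$ copies in total. We
recover $\pi$ from them and the value of $b$: undo the exchange, find
the unique copy through $b$, and put $Z$ back. So $s_n(2413,r)$ is at
most the quantity \eqref{eq:overlap} plus
$$n\sum_{\ell=0}^{n}\ \sum_{i+j\leq r-1}s_\ell(2413,i)\,s_{n-\ell}(2413,j).$$
Since $a_n\asymp8^nn^{-5/2}$, we have
$\sum_\ell a_\ell a_{n-\ell}\leq Ca_n$. Induction on $r$ now gives
$s_n(2413,r)\leq C(n+1)^ra_n$.

\section{Proof of Theorem~\ref{orders}}\label{sec:orders}

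The patterns $1234$ and $1243$ have inner singletons, as do the
patterns $\delta_a\oplus\iota_b\oplus\delta_c$. The patterns
$$1432=1\oplus321,\quad 2143=21\oplus21,\quad
1342=1\oplus231,\quad 1324=1\oplus21\oplus1,$$
and $2413$ are covered by Theorem~\ref{dichotomy}(2). Parts (1) and (2)
now follow from Theorems~\ref{main} and~\ref{dichotomy} and the results
in Section~\ref{sub:asy}.

For part (3), let $q=\sigma\oplus1\oplus\tau$ and $k=|\sigma|+1$. If
$\pi_1$ and $\pi_2$ avoid $q$, then so does
$\pi_1\ominus(\sigma\oplus1)\ominus\pi_2$. The last entry of the middle
summand is blue and has slack less than $k$, and its position
determines $\pi_1$ and $\pi_2$. By Proposition~\ref{prop:tight} and
Lemma~\ref{lem:ratio},
$$\sum_{i=0}^na_ia_{n-i}\leq a_{n+k}\,\E_{n+k}(\tight_k)\leq Ca_n.$$
So $A(x)=\sum_na_nx^n$ satisfies $A(x)^2\leq CA(x)$, and hence
$A(x)\leq C$, for all positive $x$ below its radius of convergence.
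This radius is positive and finite by Lemma~\ref{lem:ratio}, and the
series converges there by monotone convergence.

By Theorem~\ref{main}, the series $\sum_ns_n(q,r)x^n$ has the same
radius and also converges there. A rational series with nonnegative
coefficients and a finite radius of convergence has a pole at that
radius, by Pringsheim's theorem. So our series is not rational.

\end{document}
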